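\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz-cd,enumitem}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Hsing}{\mathrm{H}^\bullet_{\mathrm{sing}}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
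\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gone}{\mathfrak{g}_{\bar 1}}
\newcommand{\ord}[1]{{#1}_{\mathrm{bos}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\Flag}{\mathbf{Flag}}
\DeclareMathOperator{\GL}{\mathbf{GL}}

\begin{document}
\title[Flag Superschemes and a Poincar\'e Lemma]{Cohomology of Flag Superschemes\\ via a Poincar\'e Lemma}
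\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent theorem of Pal describes the cohomology algebra of the structure sheaf for five families of partial flag supervarieties.
The answer is the singular cohomology of an ordinary flag variety tensored with a Tor-algebra.
We give a short proof of this description in every case where it is true, and we correct it in the remaining cases.
It holds for the first four families.
In the fifth it holds only when a certain corank is at most one, and in general the Tor-algebra must be replaced by the cohomology of a complex Stiefel manifold.
The main tool is a Poincar\'e lemma, which shows that singular cohomology enters through the inclusion of the constants in the structure sheaf.
\end{abstract}
\maketitle

\section{Introduction}

The structure sheaf of an ordinary flag variety has no higher cohomology.
In supergeometry this fails, and computing \(\rH^\bullet(X,\sO_X)\) for a flag supervariety \(X\) is a basic case of the problem of extending the Borel--Weil--Bott theorem to supergroups.
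This paper gives a short calculation of this algebra for the five families considered by Pal \cite{Pal}, and corrects the answer for one of them.

One line of work on the problem uses the representation theory of Lie superalgebras; see Penkov \cite{Pen}, Gruson--Serganova \cite{GS}, and, for the structure sheaves attached to certain special parabolic subgroups, Grantcharov--Grantcharov--Nakano--Wu \cite{GGNW}.
A second line, begun by Sam--Snowden \cite{SS} and continued by Sam \cite{Sam} and Pal \cite{Pal}, uses commutative algebra.
It identifies the cohomology of \(\gr\sO_X\) with the syzygies of a finite cover of a variety defined by rank conditions.
One must construct that cover, prove that it has rational singularities, and show that a spectral sequence degenerates.
The proof given here needs none of these steps.

Fix a complex superspace \(V=V_0|V_1\) of dimension \(m|n\) and let
\[
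  X=\Flag(p_1|q_1,\dots,p_t|q_t;\;V).
\]
We allow repeated subspaces, so we may assume \(t\geq 2\).
Put \(p_0|q_0=0|0\), \(p_{t+1}|q_{t+1}=m|n\), and
\[
  \delta_i=p_i-q_i,\qquad d_i=\min(p_i-p_{i-1},\,q_i-q_{i-1}),\qquad r_i=d_1+\dots+d_i,\qquad r=r_{t+1}.
\]
Write \(\Hs=\Hsing(\Flag(r_1,\dots,r_t;\;\CC^r),\CC)\).
Let \(A\) be the coordinate ring of the space \(\gone=\Hom(V_0,V_1)\times\Hom(V_1,V_0)\) of pairs \((f,g)\).
For a closed cone \(Y\subseteq\gone\), let \(E^\bullet\) be the algebra \(\Tor^A(\sO_Y,\CC)\), graded by
\[
  E^i=\bigoplus_{j\geq 0}\Tor^A_j(\sO_Y,\CC)_{i+j}.
\]
Each of the five families is defined by \(\delta_3\leq\dots\leq\delta_{t+1}\) together with one row of the following table.
The column \(r_{i\geq3}\) includes \(r=r_{t+1}\).
\begin{equation}\label{table}
  \begin{array}{clllll}
    & \text{Inequalities} & r_1 & r_2 & r_{i\geq 3} & Y\\
    \midrule
    \sT   & \delta_3\geq\delta_2\geq\delta_1\geq 0 & q_1 & q_2 & q_i & \gone\\
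    \sD_1 & \delta_3\geq\delta_2\geq 0\geq\delta_1 & p_1 & q_2+\delta_1 & q_i+\delta_1 & \rank g\leq r\\
    \sD_2 & \delta_3\geq 0\geq\delta_2\geq\delta_1 & p_1 & q_2+\delta_1 & q_i+\delta_1 & \rank g\leq r\\
    \sD_3 & \delta_3\geq 0\geq\delta_1\geq\delta_2 & p_1 & p_2 & q_i+\delta_2 & \rank g\leq r\\
    \sC   & \delta_3\geq\delta_1\geq\delta_2\geq 0 & q_1 & p_2-\delta_1 & q_i+\delta_2-\delta_1 & \rank fg\leq r\\
    \bottomrule
  \end{array}
\end{equation}

\begin{mainthm*}[Theorem~\ref{main-thm}]
  \leavevmode
  \begin{enumerate}
  \item Let \(X\) belong to \(\sT\), \(\sD_1\), \(\sD_2\) or \(\sD_3\), or to \(\sC\) with \(\delta_1-\delta_2\leq 1\). Then, as graded algebras,
    \begin{equation}\label{eq:pal}
      \rH^\bullet(X,\sO_X)\cong\Hs\otimes E^\bullet.
    \end{equation}
  \item For every \(X\) in \(\sC\) we have, as graded algebras,
    \begin{equation}\label{eq:corrected}
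      \rH^\bullet(X,\sO_X)\cong\Hs\otimes\bigwedge(x_{2r+1},x_{2r+3},\dots,x_{2n-1}),\qquad \deg x_i=i.
    \end{equation}
  \item If \(X\) belongs to \(\sC\) and \(\delta_1-\delta_2\geq 2\), then the two sides of \eqref{eq:pal} have different dimensions in degree \(2r+1\).
  \end{enumerate}
\end{mainthm*}

The Main Theorem of \cite{Pal} asserts \eqref{eq:pal} for all five families.
By (c), \emph{that assertion is false as stated}, so it cannot be proved in full.
Part (a) proves every true case of it, including the algebra structure, and (b) gives the answer in all the other cases.
Example~\ref{eg:counter} is a small counterexample, and Remark~\ref{rem:gap} locates the gap in \cite{Pal}.

\subsection{General approach}
In the analytic topology, the inclusion \(\CC\subseteq\sO_X\) induces an algebra homomorphism
\[
  \kappa\colon\Hsing(\ord{X},\CC)\to\rH^\bullet(X,\sO_X).
\]
We first study \(\kappa\) on one model supervariety \(M\), whose underlying space is the product of a Grassmannian and a vector space \(B\).
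We show that the derived pushforward of \(\sO_M\) to \(B\) is the constant sheaf.
The reason is that a certain Euler vector field acts nilpotently on its stalks, but invertibly modulo constants.
This one lemma produces both the singular cohomology of Grassmannians and the exterior algebra in \eqref{eq:corrected}.

A Leray--Hirsch argument then shows that certain subspaces can be inserted in a flag, or deleted from it, without changing the cohomology.
These moves split off the factor \(\Hs\) for an arbitrary flag supervariety.
In the first four families, what remains is \(\Gr(0|n-r;\,V)\), whose structure sheaf is an exterior algebra with cohomology \(E^\bullet\).
In the fifth family, what remains is a two-step flag supervariety that has an open subset of \(M\) as a frame bundle.

\subsection{Some questions and relation to other work}
\begin{enumerate}
\item
  We use no result of \cite{SS,Sam,Pal}.
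  The inputs are standard sheaf theory and the classical theorems recalled in \S\ref{s:prelim}.

\item
  Several intermediate statements are known.
  The algebra in Proposition~\ref{p:grass} was computed in \cite[Theorem~1.2]{SS}.
  Sam--Snowden ask in their introduction for a more direct link with singular cohomology, and \(\kappa\) provides one.
  They also propose Chern classes with values in coherent cohomology.
  Relative supergrassmannians, and the passage from them to the family \(\sT\), are treated in \cite[Theorems~6.2 and~6.3]{Sam}; compare Proposition~\ref{p:bundle}.
  Proposition~\ref{p:det} is Sam--Snowden's application of the Kempf--Lascoux--Weyman method \cite[Proposition~2.2 and Remark~2.3]{SS}, which we need only in its simplest case.

\item
  Lemma~\ref{l:vanish} is part of Kapranov's orthogonality relations \cite{Kap}.
  The use of an Euler field is modeled on the classical proof of the Poincar\'e lemma.
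  The exponential sequence argument in Lemma~\ref{l:line} is standard; see \cite{VMP} for line bundles and characteristic classes on supermanifolds.

\item
  Theorem~\ref{t:reduce} makes no assumption on the \(\delta_i\), so it also applies to the types left open in \cite{Pal}.
  What is its second tensor factor for those types?
\end{enumerate}

\subsection{Outline}
\begin{enumerate}
\item[\S\ref{s:prelim}] fixes conventions and recalls the classical inputs.
\item[\S\ref{s:poincare}] proves the Poincar\'e lemma and draws two consequences.
\item[\S\ref{s:steps}] splits off the factor \(\Hs\).
\item[\S\ref{s:comp}] contains what we need about the algebras \(E^\bullet\).
\item[\S\ref{s:cohomology}] proves the main theorem and examines a counterexample to \eqref{eq:pal}.
\end{enumerate}

\subsection{Leitfaden}
Each arrow points from a result to a place where it is used.
\[
  \begin{tikzcd}[row sep=small, column sep=small]
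    \S\ref{s:prelim}\ar{r} & \S\ref{ss:model}\ar{r}\ar{dr} & \S\ref{ss:grass}\ar{r} & \S\ref{ss:chern}\ar{r} & \S\ref{ss:pure}\ar{d} & \\
    & & \S\ref{ss:stiefel}\ar{rr} & & \S\ref{s:cohomology} & \S\ref{s:comp}\ar{l}
  \end{tikzcd}
\]

\section{Preliminaries}\label{s:prelim}

All spaces are over \(\CC\), and singular cohomology has complex coefficients.

\subsection{Superschemes and cohomology}\label{ss:super}
Our reference for supervarieties and flag functors is \cite[Chapter~4]{Man}.
Let \(X\) be a smooth supervariety or a complex supermanifold, and let \(\sJ\subseteq\sO_X\) be the ideal generated by the odd sections.
It cuts out the bosonic reduction \(\ord{X}\).
The \(\sJ\)-adic filtration is finite, and \(\gr\sO_X=\bigwedge^\bullet(\sJ/\sJ^2)\).

If \(X\) is algebraic and \(\ord{X}\) is projective, then the algebra \(\rH^\bullet(X,\sO_X)\) is unchanged by analytification.
This follows from GAGA for the graded pieces and the five lemma.
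The homomorphism \(\kappa\) of the introduction is therefore defined for such \(X\), as well as for all complex supermanifolds.
It commutes with pullback.

We multiply \v{C}ech cochains using the Koszul rule: if \(\alpha\) has parity \(a\) and \(\beta\) has cohomological degree \(i\), then \(\alpha\beta\) is \((-1)^{ai}\) times the unsigned cup product.
A reader who omits this sign should twist the product of \(E^\bullet\) by the same sign, giving \(\Tor_j(\sO_Y,\CC)_{i+j}\) parity \(i+j\).
Under either convention, classes of even degree in the image of \(\kappa\) are central.

\subsection{Bundles on Grassmannians}\label{ss:bott}
We use the Cauchy formulas \cite[Corollary~2.3.3]{Wey}
\[
  \Sym^i(G\otimes G')=\bigoplus_{|\lambda|=i}\Schur_\lambda G\otimes\Schur_\lambda G',
  \qquad
  \bigwedge^i(G\otimes G')=\bigoplus_{|\lambda|=i}\Schur_\lambda G\otimes\Schur_{\lambda^\top}G'.
\]
Let \(R\) and \(Q\) be the tautological subbundle and quotient bundle on \(\Gr(p,\CC^a)\), and let \(\rho=(a-1,\dots,1,0)\).
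We need two cases of the Borel--Weil--Bott theorem \cite[Corollary~4.1.9]{Wey}.

\begin{thm}\label{t:bott}
  Let \(\beta\in\ZZ^{a-p}\) and \(\lambda\in\ZZ^p\) be weakly decreasing.
  \begin{enumerate}
  \item If \((\beta,\lambda)+\rho\) has a repeated entry, then \(\rH^\bullet(\Schur_\beta Q\otimes\Schur_\lambda R)=0\).
  \item If \(\beta\) is a partition, then \(\Schur_\beta\CC^a\to\rH^0(\Schur_\beta Q)\) is an isomorphism and \(\Schur_\beta Q\) has no higher cohomology.
  \end{enumerate}
\end{thm}

\begin{lem}\label{l:vanish}
  Let \(k\leq p\leq a-b\). If \(i\neq j\), then all cohomology groups of
  \(\bigwedge^i(R\otimes\CC^b)\otimes\bigwedge^j(Q^\ast\otimes\CC^k)\) vanish.
\end{lem}
\begin{proof}
  The bundle is a sum of bundles \(\Schur_\lambda R\otimes\Schur_\mu Q^\ast\) with \(|\lambda|=i\), \(|\mu|=j\), \(\lambda_1\leq a-p\) and \(\mu_1\leq p\).
  These bounds place all \(a\) entries of
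  \[
    (-\mu_{a-p},\dots,-\mu_1,\lambda_1,\dots,\lambda_p)+\rho
  \]
  in \(\{0,\dots,a-1\}\).
  If the entries were distinct, they would have the same sum as those of \(\rho\), forcing \(i=j\).
  So Theorem~\ref{t:bott}(a) applies.
\end{proof}

\subsection{Singular cohomology}\label{ss:borel}
Let \(\Lambda_d=\CC[c_1,\dots,c_d]\) with \(\deg c_i=2i\).
For \(\bd=(d_1,\dots,d_s)\) with sum \(d\), put \(\Lambda_\bd=\Lambda_{d_1}\otimes\dots\otimes\Lambda_{d_s}\).
We make it a \(\Lambda_d\)-algebra by sending \(1+c_1+\dots+c_d\) to the product of the corresponding elements of the \(s\) factors.
The following facts are classical \cite{Bor}.

\begin{thm}\label{t:borel}
  \leavevmode
  \begin{enumerate}
  \item \(\Lambda_\bd\) is a graded free \(\Lambda_d\)-module of finite rank.
    The algebra \(\CC\otimes_{\Lambda_d}\Lambda_\bd\) is the singular cohomology of the variety of flags in \(\CC^d\) with successive quotients of dimensions \(d_1,\dots,d_s\).
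    The generators correspond to the Chern classes of these quotients.
  \item For \(k\leq n\), the singular cohomology of the Stiefel manifold of injective linear maps \(\CC^k\to\CC^n\) is an exterior algebra on generators of degrees \(2i-1\), for \(n-k<i\leq n\).
  \end{enumerate}
\end{thm}

\section{A Poincar\'e lemma}\label{s:poincare}

Throughout this section we use the analytic topology.

\subsection{The local model}\label{ss:model}
Let \(W=W_0|W_1\) have dimension \(a|b\), and let \(F\) have dimension \(0|k\).
Let \(M\) parametrize pairs \((\sR,\phi)\), where \(\sR\subseteq W\) is a subbundle of rank \(p|0\) and \(\phi\colon F\to W/\sR\) is an even linear map.
Thus \(M\) is the total space of a super vector bundle over \(\Gr(p|0;\,W)\), and
\[
  \ord{M}=\Gr(p,W_0)\times B,\qquad B=\Hom(F,W_1).
\]
Let \(\pi\) be the projection to \(B\), regarded only as a continuous map.

\begin{thm}[Poincar\'e lemma]\label{t:poincare}
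  If \(k\leq p\leq a-b\), then \(\pi_\ast\sO_M=\CC\) and \(\rR^i\pi_\ast\sO_M=0\) for \(i>0\).
\end{thm}
\begin{proof}
  If \(a=0\), then \(M\) is a point, so assume \(a>0\).
  Translations of \(B\) lift to \(M\), so it suffices to consider stalks at \(0\).
  Let \(\Gamma=\pi^{-1}(0)=\Gr(p,W_0)\), and let \(\sF\) be the sheaf on \(\Gamma\) of germs of sections of \(\sO_M\).
  Since \(\pi\) is proper, the stalk of \(\rR^\bullet\pi_\ast\sO_M\) at \(0\) is \(N=\rH^\bullet(\Gamma,\sF)\).
  We must show that \(N=\CC\).

  The supergroup \(\GL(W)\) acts on \(M\).
  Hence \(\gl(W)\) acts by derivations on \(\sO_M\), and so it acts on \(\sF\) and on \(N\).
  Let \(e_0,e_1\in\gl(W)\) be the projections onto \(W_0\) and \(W_1\).
  Being even, they preserve the \(\sJ\)-adic filtration.

  The bundle \(\sJ/\sJ^2\) is an extension of \(Q^\ast\otimes F\), the odd coordinates on the fibers of \(M\), by \(R\otimes W_1^\ast\), the odd coordinates on \(\Gr(p|0;\,W)\).
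  The element \(e_0\) acts trivially on \(\ord{M}\) and has weights \(-1\) and \(1\) on these two bundles, so it splits the extension.
  Therefore \(\gr\sF=\bigoplus\sF_{ij}\), where \(\sF_{ij}\) is the sheaf of germs along \(\Gamma\) of sections of \(\sE_{ij}\boxtimes\sO_B\), and
  \[
    \sE_{ij}=\bigwedge^i(R\otimes W_1^\ast)\otimes\bigwedge^j(Q^\ast\otimes F).
  \]
  Here \(W_1\) and \(F\) are treated as ordinary vector spaces.
  A germ in \(\sF_{ij}\) is a convergent series \(\sum_{d\geq0}s_d\), with \(s_d\) homogeneous of degree \(d\) in the coordinates on \(B\), and
  \begin{equation}\label{eq:weights}
    e_0s_d=(i-j)s_d,\qquad e_1s_d=-(i+d)s_d.
  \end{equation}
  We study the action of \(\theta=e_0+2e_1\).

  \textbf{Step 1: \(\theta\) is nilpotent on \(N\).}
  If \(i\neq j\), then \(\rH^\bullet(\Gamma,\sF_{ij})=0\) by Lemma~\ref{l:vanish} and cohomology and base change.
  By \eqref{eq:weights}, \(e_0\) therefore kills \(\rH^\bullet(\Gamma,\gr\sF)\).
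  The filtration is finite, so \(e_0\) is nilpotent on \(N\), and \(\ad e_0\) is nilpotent on \(\End(N)\).
  Every \(x\) in \(\Hom(W_0,W_1)\) or \(\Hom(W_1,W_0)\) satisfies \([e_0,x]=\pm x\), and hence acts on \(N\) by zero.
  Write \(x_{uv}\) for the matrix units.
  Summing over the indices \(u\) of a basis of \(W_0\) and \(v\) of a basis of \(W_1\), we see that
  \[
    \sum_{u,v}[x_{uv},x_{vu}]=\sum_{u,v}(x_{uu}+x_{vv})=be_0+ae_1
  \]
  acts by zero as well.
  Thus \(\theta\) acts on \(N\) as a multiple of \(e_0\).

  \textbf{Step 2: \(\theta\) is invertible on \(N/\CC\).}
  Let \(\sI\) be the kernel of the restriction map \(\sF\to\sO_\Gamma\).
  Since \(\rH^\bullet(\Gamma,\sO_\Gamma)=\CC\) and constants lift to \(\sF\), we have \(N=\CC\oplus\rH^\bullet(\Gamma,\sI)\).
  The sheaf \(\gr\sI\) consists of the series with no term of type \(i=j=d=0\).
  By \eqref{eq:weights}, \(\theta\) multiplies each remaining term by the nonzero integer \(-(i+j+2d)\).
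  Division by these integers preserves convergence.
  So \(\theta\) is an automorphism of \(\gr\sI\), hence of \(\sI\), and hence of \(\rH^\bullet(\Gamma,\sI)\).

  The two steps together give \(N/\CC=0\).
\end{proof}

\subsection{Supergrassmannians}\label{ss:grass}

\begin{prop}\label{p:grass}
  Let \(X=\Gr(p|q;\,V)\) with \(0\leq p-q\leq m-n\), and let \(\pi\colon\ord{X}\to\Gr(q,V_1)\) be the projection.
  Then
  \[
    \kappa\pi^\ast\colon\Hsing(\Gr(q,V_1))\to\rH^\bullet(X,\sO_X)
  \]
  is an isomorphism.
\end{prop}
\begin{proof}
  Choose a decomposition \(V_1=F\oplus W_1\) with \(\dim F=q\), and put \(W=V_0|W_1\).
  The open part of \(X\) above the chart \(\Hom(F,W_1)\subseteq\Gr(q,V_1)\) parametrizes the subbundles \(\sS\subseteq F\oplus W\) that surject onto \(F\).
  Giving such an \(\sS\) is the same as giving \(\sR=\sS\cap W\), of rank \(p|0\), and the map \(F\to W/\sR\) whose graph is \(\sS/\sR\).
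  So this open part is the model \(M\).
  The hypothesis of Theorem~\ref{t:poincare} reads \(q\leq p\leq m-(n-q)\), which holds.
  These charts cover \(\Gr(q,V_1)\), so \(\CC\to\rR\pi_\ast\sO_X\) is a quasi-isomorphism.
  The map it induces on cohomology is \(\kappa\pi^\ast\).
\end{proof}

\subsection{Stiefel manifolds}\label{ss:stiefel}

\begin{prop}\label{p:stiefel}
  Let \(T=\Flag(p|0,\,p|k;\;V)\) with \(k\leq p\leq m-n\).
  Then \(\rH^\bullet(T,\sO_T)\) is an exterior algebra on generators of degrees \(2i-1\), for \(n-k<i\leq n\).
\end{prop}
\begin{proof}
  Take \(W=V\) in the model.
  Let \(U\subseteq\Hom(F,V_1)\) be the set of injective maps, and let \(P\subseteq M\) be the open part above \(U\).
  By Theorem~\ref{t:poincare}, \(\kappa\pi^\ast\) is an algebra isomorphism \(\Hsing(U)\cong\rH^\bullet(P,\sO_P)\), and it is \(\GL(F)\)-equivariant.
  Sending \((\sR,\phi)\) to the flag formed by \(\sR\) and the preimage of \(\phi(F)\) makes \(P\) a principal \(\GL(F)\)-bundle over \(T\).
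  By Theorem~\ref{t:borel}(b), it remains to see that pullback from \(T\) to \(P\) is bijective on cohomology.

  Cover \(T\) by finitely many Stein charts over which \(P\) is trivial.
  Their preimages form a Stein cover of \(P\).
  Its \v{C}ech complex \(C\) is a complex of Fr\'echet spaces computing \(\rH^\bullet(P,\sO_P)\).
  The \v{C}ech complex of \(T\) is the subcomplex \(C^K\) of invariants of the unitary group \(K\subseteq\GL(F)\).
  Averaging over \(K\) retracts \(C\) onto \(C^K\), which proves injectivity.

  The connected group \(K\) acts trivially on \(\Hsing(U)\).
  So if \(c\in C\) is a cocycle, then \(\gamma c-c\) is a coboundary for each \(\gamma\in K\).
  The coboundaries have finite codimension in the cocycles, so they form a closed subspace by the open mapping theorem.
  Hence \(c\) is cohomologous to its average, which proves surjectivity.
\end{proof}

\section{Flag supervarieties and their steps}\label{s:steps}

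\subsection{Chern classes and Grassmann bundles}\label{ss:chern}
Let \(T\) be a flag supervariety and \(\sW\) a vector bundle of rank \(a|b\) on \(T\).
The restriction of \(\sW\) to \(\ord{T}\) is a sum \(\sW_0\oplus\sW_1\) of ordinary bundles of ranks \(a\) and \(b\).

\begin{defn}
  The \(i\)-th Chern class of \(\sW\) is \(c_i(\sW)=\kappa(c_i(\sW_1))\in\rH^{2i}(T,\sO_T)\).
\end{defn}

These classes inherit naturality and the Whitney formula from topology.
They make \(\rH^\bullet(T,\sO_T)\) a \(\Lambda_b\)-algebra.

\begin{lem}\label{l:line}
  A bundle \(\sL\) of rank \(1|0\) or \(0|1\) has total Chern class \(1\).
\end{lem}
\begin{proof}
  In rank \(1|0\) we have \(\sL_1=0\).
  In rank \(0|1\), consider the exponential sequence \(0\to\ZZ\to\sO_{T,\bar0}\to\sO_{T,\bar0}^\times\to0\) of even holomorphic functions.
  The transition functions of \(\sL\) define a class in \(\rH^1(T,\sO_{T,\bar0}^\times)\).
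  Restriction to \(\ord{T}\) shows that its image in \(\rH^2(T,\ZZ)\) is \(c_1(\sL_1)\).
  By exactness, \(c_1(\sL_1)\) maps to zero in \(\rH^2(T,\sO_T)\).
\end{proof}

\begin{prop}\label{p:bundle}
  Let \(X=\Gr(p|q;\,\sW)\) with \(0\leq p-q\leq a-b\).
  Pullback from \(T\) and the Chern classes of the tautological subbundle and quotient bundle define an isomorphism of graded algebras
  \[
    \rH^\bullet(T,\sO_T)\otimes_{\Lambda_b}\Lambda_{(q,b-q)}\to\rH^\bullet(X,\sO_X).
  \]
\end{prop}
\begin{proof}
  The Whitney formula shows that the map is a well-defined homomorphism.
  Let \(y_1,\dots,y_l\in\rH^\bullet(X,\sO_X)\) be the images of a homogeneous \(\Lambda_b\)-basis of \(\Lambda_{(q,b-q)}\).
  By Theorem~\ref{t:borel}(a) and Proposition~\ref{p:grass}, they restrict to a basis of \(\rH^\bullet(G,\sO_G)\) on each closed fiber \(G\cong\Gr(p|q;\,\CC^{a|b})\) of the projection \(h\colon X\to T\).

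  Now work in the Zariski topology.
  If \(U\subseteq T\) is an affine open set on which \(\sW\) is trivial, then the K\"unneth formula gives \(\rH^\bullet(h^{-1}U,\sO_X)=\sO_T(U)\otimes\rH^\bullet(G,\sO_G)\).
  The \(y_i\) are a basis of this free module, since they are a basis at every closed point.
  Thus they define a quasi-isomorphism \(\bigoplus_i\sO_T[-\deg y_i]\to\rR h_\ast\sO_X\).
  Taking cohomology shows that they are a basis of \(\rH^\bullet(X,\sO_X)\) over \(\rH^\bullet(T,\sO_T)\), as required.
\end{proof}

\subsection{Reduction to pure steps}\label{ss:pure}

\begin{defn}
  The \emph{steps} of a flag supervariety are the ranks
  \[
    u_i=(p_i-p_{i-1})|(q_i-q_{i-1}),\qquad 1\leq i\leq t+1,
  \]
  of its successive quotients.
  A step \(a|b\) has superdimension \(a-b\).
  It is \emph{pure} if \(ab=0\), and \emph{balanced} if \(a=b\).
  We write \(H(\bu)\) for the cohomology algebra of the structure sheaf of the flag supervariety with sequence of steps \(\bu\).
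\end{defn}

\begin{lem}\label{l:merge}
  Suppose that two adjacent steps have superdimensions that are both \(\geq0\) or both \(\leq0\), and that one of the two is pure.
  Replacing them by their sum does not change the graded algebra \(H(\bu)\).
\end{lem}
\begin{proof}
  After changing the parity of \(V\) if necessary, we may assume that both superdimensions are \(\geq0\).
  Call the first step \(p|q\) and the sum \(a|b\), so that \(0\leq p-q\leq a-b\).
  Forgetting the subspace between the two steps is a Grassmann bundle as in Proposition~\ref{p:bundle}.
  Purity gives \(q=0\) or \(q=b\), and in either case \(\Lambda_{(q,b-q)}=\Lambda_b\).
\end{proof}

Each step decomposes as \(u_i=v_i+d_i|d_i\), where \(v_i\) is the pure step of superdimension \(\delta_i-\delta_{i-1}\).

\begin{thm}\label{t:reduce}
  For every flag supervariety \(X\) we have, as graded algebras,
  \[
    \rH^\bullet(X,\sO_X)\cong\Hs\otimes H(v_1,\dots,v_{t+1},\,r|r).
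  \]
\end{thm}
\begin{proof}
  Use Lemma~\ref{l:merge} to split each \(u_i\) into \(v_i\) and \(d_i|d_i\), and then to split each \(v_i\) into steps \(1|0\) or \(0|1\).
  Let \(\bw\) be the sequence of all these unit steps.
  The lemma also lets us exchange a balanced step with an adjacent pure step, by merging them and splitting the sum in the other order.
  Moving the balanced steps to the end gives
  \[
    \rH^\bullet(X,\sO_X)\cong H(\bw,\,d_1|d_1,\dots,d_{t+1}|d_{t+1})\cong H(\bw,\,r|r)\otimes_{\Lambda_r}\Lambda_\bd,
  \]
  where \(\bd=(d_1,\dots,d_{t+1})\) and the second isomorphism is Proposition~\ref{p:bundle} applied \(t\) times.

  Here \(\Lambda_r\) acts through the Chern classes of the last quotient, of rank \(r|r\).
  This is the quotient of a trivial bundle by an iterated extension of bundles of rank \(1|0\) or \(0|1\).
  By Lemma~\ref{l:line} and the Whitney formula, its total Chern class is \(1\).
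  The right side is therefore \(H(\bw,r|r)\otimes(\CC\otimes_{\Lambda_r}\Lambda_\bd)\), and the second factor is \(\Hs\) by Theorem~\ref{t:borel}(a).
  Finally, merge the unit steps back into the \(v_i\).
\end{proof}

\section{Compositional varieties}\label{s:comp}

Following \cite{Pal}, we call the varieties in \eqref{table} compositional.
In this section \(r\) is any integer with \(0\leq r\leq n\), and \(k=n-r\).

\subsection{A rank condition on \texorpdfstring{\(g\)}{g}}

\begin{prop}\label{p:det}
  Let \(Y=\{(f,g)\mid\rank g\leq r\}\) and \(T=\Gr(0|k;\,V)\).
  Then \(\rH^\bullet(T,\sO_T)\cong E^\bullet\) as graded algebras.
\end{prop}
\begin{proof}
  Let \(R\) and \(Q\) be the tautological bundles on \(\ord{T}=\Gr(k,V_1)\).
  A subbundle of \(V\) of rank \(0|k\) is the graph of a unique map from a subbundle of \(V_1\) to \(V_0\).
  Hence \(\sO_T=\bigwedge^\bullet\xi\) as a sheaf of algebras, where \(\xi=R\otimes V_0^\ast\).

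  The Koszul complex \(A\otimes\bigwedge^\bullet\xi\) resolves the structure sheaf of the vector bundle
  \[
    Z=\{(R,f,g)\mid g(R)=0\}\subseteq\ord{T}\times\gone,
  \]
  whose image in \(\gone\) is \(Y\).
  As a sheaf on \(\ord{T}\) we have \(\sO_Z=\Sym(V_0\otimes V_1^\ast)\otimes\Sym(Q\otimes V_0^\ast)\).
  By the Cauchy formula and Theorem~\ref{t:bott}(b), this sheaf has no higher cohomology and \(A\to\rH^0(\sO_Z)\) is surjective.
  Since \(Z\) is reduced, the kernel is the ideal of \(Y\).

  Let \(\check C\) denote the \v{C}ech complex for a finite affine cover of \(\ord{T}\), and let \(\mathbf K\) be the Koszul resolution of \(\CC\) over \(A\).
  We obtain quasi-isomorphisms of differential graded algebras
  \[
    \check C({\textstyle\bigwedge^\bullet}\xi)
    \longleftarrow\mathbf K\otimes_A\check C(A\otimes{\textstyle\bigwedge^\bullet}\xi)
    \longrightarrow\mathbf K\otimes_A\check C(\sO_Z)
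    \longleftarrow\mathbf K\otimes_A\sO_Y.
  \]
  For the first arrow, note that \(\check C(A\otimes\bigwedge^\bullet\xi)\) is a bounded complex of free \(A\)-modules.
  On the left the Koszul differential is zero, and \(\bigwedge^l\xi\) has homological and internal degree \(l\).
  The resulting algebra isomorphism thus identifies \(\rH^i(\bigwedge^{i+j}\xi)\) with \(\Tor_j^A(\sO_Y,\CC)_{i+j}\).
\end{proof}

\subsection{A rank condition on \texorpdfstring{\(fg\)}{fg}}

\begin{prop}\label{p:comp}
  Let \(m\geq n\) and \(Y=\{(f,g)\mid\rank fg\leq r\}\).
  \begin{enumerate}
  \item If \(k=0\), then \(E^\bullet=\CC\). If \(k=1\), then \(E^\bullet=\bigwedge(x_{2n-1})\).
  \item If \(k\geq2\), then \(\dim E^{2r+1}\geq\binom{n}{r+1}^2>1\).
  \end{enumerate}
\end{prop}
\begin{proof}
  Since \(m\geq n\), every endomorphism of \(V_1\) has the form \(fg\).
  So the minors of \(fg\) of any given size are linearly independent in \(A\).

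  If \(k=0\), then \(Y=\gone\).
  If \(k=1\), then \(Y\) is the zero set of \(\det(fg)\).
  This polynomial has degree at most one in each variable, so it is squarefree and generates the ideal of \(Y\).
  Its degree is \(2n\), which gives (a).

  For (b), consider a nonzero polynomial of degree at most \(2r+1\) and choose one of its monomials.
  For one of the two matrices \(f\) and \(g\), this monomial involves at most \(r\) entries.
  Setting the other entries of that matrix to zero defines a linear subspace of \(Y\) on which the polynomial is nonzero.
  So the ideal of \(Y\) vanishes in degrees below \(2r+2\), and its part of degree \(2r+2\) is \(\Tor_1^A(\sO_Y,\CC)_{2r+2}\subseteq E^{2r+1}\).
  This part contains the \(\binom{n}{r+1}^2\) minors of \(fg\) of size \(r+1\), and \(0<r+1<n\).
\end{proof}

\section{Cohomology of flag supervarieties}\label{s:cohomology}

We return to the notation of the introduction and put \(k=n-r\).
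By \eqref{table}, the values of \(k\) in the five families are \(0\), \(-\delta_1\), \(-\delta_1\), \(-\delta_2\) and \(\delta_1-\delta_2\).

\begin{thm}\label{main-thm}
  The isomorphism of graded algebras \eqref{eq:pal} holds in the families \(\sT\), \(\sD_1\), \(\sD_2\) and \(\sD_3\), and \eqref{eq:corrected} holds in the family \(\sC\).
  In the family \(\sC\), \eqref{eq:pal} holds if \(k\leq1\), and its two sides have different dimensions in degree \(2r+1\) if \(k\geq2\).
\end{thm}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
  By Theorem~\ref{t:reduce}, we need to compute \(H'=H(v_1,\dots,v_{t+1},r|r)\).
  The odd dimensions of the \(v_i\) add up to \(k\).

  \textbf{Cases \(\sT\) and \(\sD_i\):}
  The sequence \(\delta_0=0,\delta_1,\dots,\delta_{t+1}\) weakly decreases to its minimum and then weakly increases.
  So the nonzero \(v_i\) of the form \(0|b\) precede those of the form \(a|0\).
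  Using Lemma~\ref{l:merge}, merge the former into a single step \(0|k\), and absorb the latter one at a time into the last step.
  This gives \(H'\cong H(0|k,\,m|r)\), which is \(E^\bullet\) by Proposition~\ref{p:det}.

  \textbf{Case \(\sC\):}
  Here \(v_1=\delta_1|0\) and \(v_2=0|k\), and the remaining \(v_i\) have the form \(a|0\).
  Absorbing the latter into the last step identifies \(H'\) with the cohomology of \(\Flag(\delta_1|0,\,\delta_1|k;\;V)\).
  We have \(k\leq\delta_1\leq\delta_3\leq m-n\), so Proposition~\ref{p:stiefel} gives \eqref{eq:corrected}.

  If \(k\leq1\), then \eqref{eq:corrected} agrees with \eqref{eq:pal} by Proposition~\ref{p:comp}(a).
  Suppose \(k\geq2\).
  Since \(\Hs\) lies in even degrees, \eqref{eq:corrected} gives \(\dim\rH^{2r+1}(X,\sO_X)=1\).
  But \(\dim E^{2r+1}>1\) by Proposition~\ref{p:comp}(b).
\end{proof}

\subsection{A counterexample in the fifth family}

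\begin{eg}\label{eg:counter}
  Let \(X=\Flag(2|0,\,2|2;\;\CC^{4|2})\).
  Then \((\delta_1,\delta_2,\delta_3)=(2,0,2)\), \(r=0\), and \(\Hs=\CC\).
  The variety \(Y\) is cut out by the four entries of \(fg\), so \eqref{eq:pal} would give \(\dim\rH^1(X,\sO_X)\geq4\).
  In fact \(\rH^\bullet(X,\sO_X)=\bigwedge(x_1,x_3)\).

  The failure can also be checked without the analytic topology.
  Here \(\ord{X}=\Gr(2,V_0)\) and \(\sJ/\sJ^2=(R\otimes V_1^\ast)\oplus(Q^\ast\otimes V_1)\).
  The Borel--Weil--Bott theorem gives
  \[
    \rH^1(\ord{X},\gr\sO_X)=\rH^1(R\otimes Q^\ast)\otimes V_1^\ast\otimes V_1=\End(V_1),
  \]
  with trivial action of \(\gl(V_0)\).
  As a module over \(\gl(V_0)\times\gl(V_1)\), the space \(\rH^1(X,\sO_X)\) is a subquotient of this one.
  It is also a \(\gl(V)\)-module.
  Its annihilator is an ideal containing \(\gl(V_0)\), and is therefore all of \(\gl(V)\).
  The trivial representation of \(\gl(V_1)\) occurs only once in \(\End(V_1)\), so \(\dim\rH^1(X,\sO_X)\leq1\).
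\end{eg}

\begin{rem}\label{rem:gap}
  For the family \(\sC\), the proof of \cite[Proposition~7.1.3]{Pal} deduces that the spectral sequence of the \(\sJ\)-adic filtration degenerates because the Tor-groups lie in even internal degrees.
  This forces the differentials on the odd pages to vanish, but says nothing about the even pages.
  In Example~\ref{eg:counter}, the summand \(\mathfrak{sl}(V_1)\) of the first page does not survive.
\end{rem}

\begin{thebibliography}{GGNW21}

\bibitem[Bor53]{Bor}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953), 115--207.

\bibitem[GGNW21]{GGNW}
D.~Grantcharov, N.~Grantcharov, D.~K. Nakano, and J.~Wu, \emph{On BBW parabolics for simple classical Lie superalgebras}, Adv. Math. \textbf{381} (2021). arXiv:1810.06980.

\bibitem[GS10]{GS}
C.~Gruson and V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. Lond. Math. Soc. (3) \textbf{101} (2010), 852--892.

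\bibitem[Kap85]{Kap}
M.~M. Kapranov, \emph{On the derived category of coherent sheaves on Grassmann manifolds}, Math. USSR-Izv. \textbf{24} (1985), 183--192.

\bibitem[Man97]{Man}
Yu.~I. Manin, \emph{Gauge field theory and complex geometry}, second edition, Grundlehren Math. Wiss. 289, Springer, 1997.

\bibitem[Pal26]{Pal}
A.~Pal, \emph{Cohomology of flag superschemes and syzygies of compositional varieties}, arXiv preprint, June 2026.

\bibitem[Pen90]{Pen}
I.~B. Penkov, \emph{Borel--Weil--Bott theory for classical Lie supergroups}, J. Soviet Math. \textbf{51} (1990), 2108--2140.

\bibitem[Sam]{Sam}
S.~V Sam, \emph{Borel--Weil factorization for super Grassmannians}, arXiv:2407.05167.

\bibitem[SS]{SS}
S.~V Sam and A.~Snowden, \emph{Cohomology of flag supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.

\bibitem[VMP90]{VMP}
A.~A. Voronov, Yu.~I. Manin, and I.~B. Penkov, \emph{Elements of supergeometry}, J. Soviet Math. \textbf{51} (1990), 2069--2083.

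\bibitem[Wey03]{Wey}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
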